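\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\Reg}{\mathrm{Reg}}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Horizon-Free Estimation of Optimal Stochastic Just-In-Time Adaptive Interventions for Distal Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Just-in-time adaptive interventions act at many decision points but are often judged by one distal outcome. Nonparametric theory for this problem holds the number $T$ of decision points fixed, and its variances can grow exponentially in $T$. We find the minimax rates jointly in $T$ and the sample size $n$ for a $p$-parameter class of stochastic policies. Without assumptions on the dynamics, the smallest mean squared error for the regimen--response curve, over all trial designs, is of order $\min(1,T^{p/2}/n)$. If each participant follows a person-specific hidden Markov process with boundedly many regimes and a general state space, it is of order $\min(\sqrt T,\log n)^p/n$. This rate is nearly parametric for every $T$ and requires neither mixing between regimes nor observability. Both rates are attained by drawing one policy parameter at random for each participant. The main step is to prove that small complex relative perturbations of the transition kernels have uniformly bounded powers. We also obtain regret bounds and inference for the curve and its optimizer. In a standard micro-randomized trial, by contrast, accuracy $\epsilon$ takes $T^{\Theta(\log(1/\epsilon))}$ participants under the same latent model.
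\end{abstract}

\section{Introduction}

A just-in-time adaptive intervention (JITAI) decides, several times a day, whether to prompt a person given their current state (Nahum-Shani et al., 2018). Evidence for building one usually comes from a micro-randomized trial (MRT; Klasnja et al., 2015), which randomizes treatment at each of $T$ decision points. The outcome that matters most, such as abstinence at follow-up, is often measured once at the end. Estimating its mean under a new policy is hard because that policy generates treatment sequences that the trial almost never produces. If a trial prompts with probability $0.5$ at $60$ decision points and the policy prompts with probability $0.8$, the inverse probability weight has second moment $1.36^{60}\approx10^8$.

Wolf, Mitra and Ertefaie (2026) study the regimen--response curve, the mean distal outcome as a function of the parameter of a stochastic policy. They develop efficient estimation and inference for the curve and its optimizer with $T$ fixed. To stabilize the weights they tilt the target policy toward the trial's policy. Tilting changes the estimand, and their inference for the original target requires the tilt to vanish. Their work thus leaves open its motivating question: can the curve be estimated, and a good policy learned, when $T$ is large?

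Existing answers restrict the dynamics. One approach assumes that the observed state is Markov (Luckett et al., 2020; Kallus and Uehara, 2020). For finite, fully observed processes the sample size can then be made independent of $T$ (Li, Wang and Yang, 2021). With hidden states, Hu and Wager (2023) assume geometric mixing and obtain a slower than parametric rate that degrades with the mixing time. Zhang and Jiang (2025) assume that the observations cover and reveal the hidden state. Dann et al.\ (2021) assume transitions of rank $d$ and rewards at every step, and show that $T^{\Theta(d)}$ trajectories are needed and suffice for general policy classes. These conditions fit distal outcomes poorly. Habits and motivation are unobserved, their dynamics differ between people, and distal outcomes are of interest precisely because treatment effects persist.

We answer the question for logistic policies with $p$ parameters by treating the trial design as part of the problem. Our design draws a policy parameter at random for each participant and then micro-randomizes that participant according to it. Table~\ref{tab} summarizes the results.

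\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Dynamics & Standard MRT & Optimal design\\
\midrule
Unrestricted & $e^{\Theta(T)}$ & $T^{p/2}\epsilon^{-2}$\\
Person-specific latent regimes & $T^{\Theta(\log(1/\epsilon))}$ & $\epsilon^{-2}\log^p(1/\epsilon)$\\
\bottomrule
\end{tabular}
\caption{Order of the number of participants necessary and sufficient for root mean squared error $\epsilon$, for small $\epsilon$ and $T$ large relative to $1/\epsilon$. The upper left entry is the familiar curse of horizon.}
\label{tab}
\end{table}

We make four contributions. First, we prove that under a broad latent model the regimen--response curve is analytic, with bounds that depend on neither $T$ nor any mixing time (Theorem~\ref{thm:power} and Corollary~\ref{cor:analytic}). Second, we determine the minimax rates with and without that model, with lower bounds that cover all adaptive designs (Theorem~\ref{thm:minimax}). Third, we give inference for the curve and its optimizer with no restriction on $T$ (Theorem~\ref{thm:clt}). Fourth, we determine what a standard MRT can achieve, using an estimator that extrapolates tilted policies back to the target (Theorem~\ref{thm:mrt}).

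Several ingredients are borrowed. Randomizing a parameter once per unit appears in saturation designs (Hudgens and Halloran, 2008) and in policy search (Sehnke et al., 2010). Mixture denominators go back to Veach and Guibas (1995), and our bound on them is the Bayesian coding argument of Kakade and Ng (2005). Series estimation of analytic functions is classical. Taylor expansion in the treatment probability is used under mixing by Farias et al.\ (2022) and Johari, Peng and Xing (2025), and our continuation of that expansion follows Barvinok (2016). Perturbation bounds free of the mixing time are known for stationary distributions under real relative perturbations (O'Cinneide, 1993). We need complex perturbations, all finite times, and general state spaces, and we know of no earlier result of that kind.

\section{Notation and Preliminaries}

\subsection{Observed Data and Trial Designs}

Each of $n$ participants yields $(S_1,A_1,\ldots,S_T,A_T,Y)$, with covariates $S_t$, treatments $A_t\in\{0,1\}$, and distal outcome $Y\in[0,1]$. Overbars denote whole sequences, and $H_t$ is the history before $A_t$. We assume consistency and no interference; sequential randomization holds by design. The participants are independent draws from a population. The population is described by a \emph{response law} $\P_0$, consisting of the conditional laws of each $S_t$ and of $Y$ given the participant's past. Let $\M$ be the set of all response laws.

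A \emph{design} is any rule that assigns treatments using external randomization and the data recorded so far on any participant. We write $\P_n$ for the sample average.

\subsection{Stochastic Policies and the Estimand}

Let $q^\theta(1\mid s)=1-q^\theta(0\mid s)=\expit\{b(s)^\top\theta\}$. The regimen--response curve $\psi_0(\theta)$ is the mean of $Y$ when $q^\theta$ is followed at every decision point. It is defined for all $\theta\in\mathbb R^p$, and we estimate it on a set $\Theta$.

\begin{assumption}\label{as:policy}
The set $\Theta\subset[-1,1]^p$ is compact with nonempty interior, and $\sup_s\|b(s)\|_1\le B$ for some $B\ge1$. There are covariate values $s_1,\ldots,s_p$ with $b(s_1),\ldots,b(s_p)$ linearly independent.
\end{assumption}

Assumption~\ref{as:policy} is in force throughout. For a model $\M'\subset\M$, define
\[
\MSE(\M')=\inf\sup_{\P_0\in\M'}\sup_{\theta\in\Theta}\E\{\psi_n(\theta)-\psi_0(\theta)\}^2,\qquad
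\Reg(\M')=\inf\sup_{\P_0\in\M'}\E\{\max_\Theta\psi_0-\psi_0(\theta_n)\}.
\]
The infima are over all designs, and over all estimators $\psi_n$ or selected policies $\theta_n\in\Theta$.

\subsection{Person-Specific Latent Regimes}

Consider a state $U=(Z,X)$, with a \emph{regime} $Z\in\{1,\ldots,d\}$ and a component $X$ in an arbitrary standard Borel space $\mathcal X$. Fix probability measures $\nu_1,\ldots,\nu_d$ on $\mathcal X$. We call a Markov kernel $P$ \emph{$(d,\Lambda)$-regular} if
\begin{equation}\label{eq:regular}
P(u,\{j\}\times dx)=g(j\mid u)\,f(x\mid j,u)\,\nu_j(dx),\qquad \Lambda^{-1}\le f\le\Lambda,
\end{equation}
where $f(\cdot\mid j,u)$ is a probability density. The regime probabilities $g(j\mid u)$ are unrestricted. We take $d\ge2$, since unused regimes can be added.

\begin{assumption}\label{as:latent}
Each participant has an unobserved type $\omega$, drawn from an arbitrary distribution. Given $\omega$:
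\begin{enumerate}
\item[(a)] There is a state process with $U_1\sim\mu$ and $U_{t+1}\sim P_{A_t}(U_t,\cdot)$ given the past. The kernels $P_0$ and $P_1$ are $(d,\Lambda)$-regular for the same $\nu_1,\ldots,\nu_d$.
\item[(b)] The covariate is a function of the state, $S_t=s(U_t)$.
\item[(c)] $\E(Y\mid\omega,\bar U,\bar A)=\sum_{t=1}^{T+1}m_t(U_t)$, where $\sum_t\|m_t\|_\infty\le1$.
\end{enumerate}
The objects $\mu,\nu_j,P_0,P_1,s,m_t$ are unknown, and may depend on $T$ and measurably on $\omega$.
\end{assumption}

Let $\M_{d,\Lambda}$ be the resulting set of response laws. Part (c) includes outcomes driven by the final state and time-averaged outcomes. Regimes may be absorbing, periodic, or arbitrarily slow, and the covariates need not reveal them. The case $\Lambda=1$ contains all mixtures of time-homogeneous partially observed decision processes with $d$ hidden states and arbitrary emissions. The simulation model of Wolf et al.\ (2026) is an example with one regime and a very large $\Lambda$.

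Constants $c,C>0$ may depend on the policy class and on $(d,\Lambda)$, but never on $n$, $T$, or $\P_0$. The notation $\asymp$ means equality up to such constants.

\section{Proposed Approach}

\subsection{The Random-Coefficient Trial}

For each participant, independently draw $\vartheta=(2\cos\phi_1,\ldots,2\cos\phi_p)$ with the $\phi_j$ independent and uniform on $[0,\pi]$. Then assign $A_t\sim q^\vartheta(\cdot\mid S_t)$ at every decision point. Participants are still micro-randomized with known probabilities bounded away from $0$ and $1$. We use two estimators of the form $\psi_n(\theta)=\P_n(W^\theta Y)$, and let $\theta_n^\star$ maximize $\psi_n$ over $\Theta$. Neither involves an outcome regression on the history.

\subsection{Mixture and Series Weights}

The \emph{mixture weight} is
\begin{equation}\label{eq:mix}
W^\theta=Q_\theta/\bar Q,\qquad Q_\theta=\prod_{t=1}^Tq^\theta(A_t\mid S_t),\qquad \bar Q=\int Q_v\,w(dv),
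\end{equation}
where $w$ is the law of $\vartheta$. Integrating $\vartheta$ out of the denominator keeps the weight polynomial in $T$.

The \emph{series weight} uses the identity $\E(Y\mid\vartheta)=\psi_0(\vartheta)$. With Chebyshev polynomials $\chi_k(\cos\phi)=\cos k\phi$ and an integer $K\ge1$, it is
\begin{equation}\label{eq:series}
W^\theta=\prod_{j=1}^p\Bigl\{1+2\sum_{k=1}^{K-1}\chi_k(\vartheta_j/2)\chi_k(\theta_j/2)\Bigr\}.
\end{equation}
This weight does not involve $T$. Its usefulness depends on whether $\psi_0$ stays smooth as $T$ grows. In the unrestricted model it does not, since $\psi_0$ can change by a constant over a distance $T^{-1/2}$.

\subsection{Extrapolating Tilted Policies}\label{sec:extrap}

In a \emph{standard MRT}, everyone is randomized by one policy $q^{\theta_0}$ with $\theta_0\in\Theta$. The tilted policy $\lambda q^\theta+(1-\lambda)q^{\theta_0}$, a time-constant version of the device of Wolf et al.\ (2026), has value
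\[
F(\lambda)=\E\Bigl\{Y\prod_{t=1}^T(1+\lambda\xi_t)\Bigr\},\qquad \xi_t=\frac{q^\theta(A_t\mid S_t)}{q^{\theta_0}(A_t\mid S_t)}-1.
\]
The data are informative about $F$ near $0$, while the target is $F(1)$. Let $\Omega\subset\mathbb C$ be the set of points at distance less than $\delta\expit(-B)$ from $[0,1]$, with $\delta$ as in Theorem~\ref{thm:power} below. Let $\varphi$ be the conformal map from the unit disc onto $\Omega$ with $\varphi(0)=0$ and $\rho=\varphi^{-1}(1)\in(0,1)$. Expand $\prod_t\{1+\varphi(z)\xi_t\}=\sum_kc_kz^k$. The \emph{extrapolated weight} is
\begin{equation}\label{eq:extrap}
W^\theta=\re\sum_{k=0}^{K}\rho^kc_k,\qquad K=\lfloor\log n/(2\log T)\rfloor .
\end{equation}

\section{Theoretical Properties}

We first establish smoothness of the curve. We then derive the minimax rates and inference for the random-coefficient trial, and finally turn to the standard MRT.

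\subsection{Smoothness Without Mixing}

Kernels act on bounded functions, and $\|\cdot\|$ is the operator norm for the supremum norm. For a complex kernel $M$, the inequality $|M-P|\le\delta P$ means that $M(u,dv)=\{1+e(u,v)\}P(u,dv)$ with $|e|\le\delta$.

\begin{theorem}\label{thm:power}
There is a universal constant $C_0$ with the following property. Put
\[
\delta=\{C_0d^6\Lambda^2\log^2(d\Lambda)\}^{-1},\qquad \Gamma=(d\Lambda)^{C_0d}.
\]
If $P$ is $(d,\Lambda)$-regular and $M$ is a complex kernel with $M1=1$ and $|M-P|\le\delta P$, then $\|M^t\|\le\Gamma$ for all $t\ge0$.
\end{theorem}

The elementary bound is $(1+\delta)^t$. Perturbation arguments based on a spectral gap do not apply, since the class contains kernels with arbitrarily small gaps. Our proof uses regeneration to reduce the problem to a $d\times d$ Laplacian matrix with complex weights. It then shows that the eigenvalues of that matrix stay in a sector, whatever the magnitudes of the weights.

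\begin{corollary}\label{cor:analytic}
If $\P_0\in\M_{d,\Lambda}$, then for every $T$ the curve $\psi_0$ extends holomorphically to $\{z\in\mathbb C^p:\|\im z\|_\infty\le\delta/(2B)\}$, and $|\psi_0|\le\Gamma$ there.
\end{corollary}

The bounds are the same for every type, so heterogeneity between participants costs nothing.

\subsection{Minimax Estimation and Policy Optimization}

\begin{lemma}\label{lem:upper}
In the random-coefficient trial, consider either of the following.
\begin{enumerate}
\item[(a)] $\P_0\in\M$, the weight \eqref{eq:mix}, $K=B\sqrt T$, and $\beta=0$.
\item[(b)] $\P_0\in\M_{d,\Lambda}$, the weight \eqref{eq:series}, and $\beta=p\Gamma(32B/\delta)^pe^{-K\delta/(8B)}$.
\end{enumerate}
Then $\E\{\psi_n(\theta)-\psi_0(\theta)\}^2\le(8K)^p/n+\beta^2$ for all $\theta\in\Theta$. Moreover, for $0<x\le1$,
\begin{equation}\label{eq:band}
\Pr\Bigl(\sup_\Theta|\psi_n-\psi_0|>x+\beta\Bigr)\le2(6K)^p\exp\Bigl\{-\frac{nx^2}{4(8K)^p}\Bigr\}.
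\end{equation}
\end{lemma}

In (b), the choice $K=\lceil(8B/\delta)\log\{np\Gamma(32B/\delta)^p\}\rceil$ gives $\beta\le1/n$. For fixed $p$, the resulting bounds are polynomial in $d$ and $\Lambda$ and do not contain $T$. Our main statistical result shows that no design or estimator improves on their order.

\begin{theorem}\label{thm:minimax}
Let $K_{n,T}=\min(\sqrt T,\log n)$. For all $n,T\ge C$,
\[
\MSE(\M)\asymp\min\Bigl(1,\frac{T^{p/2}}n\Bigr),\qquad
\MSE(\M_{d,\Lambda})\asymp\frac{K_{n,T}^p}{n}.
\]
In both models, $c\sqrt{\MSE}\le\Reg\le C\sqrt{\MSE\cdot\log K}$, where $K=\sqrt T$ for $\M$ and $K=K_{n,T}$ for $\M_{d,\Lambda}$. The random-coefficient trial attains all the upper bounds.
\end{theorem}

Thus, under Assumption~\ref{as:latent}, a policy with expected regret at most $C\{(\log n)^p\log\log n/n\}^{1/2}$ can be learned however many decision points there are. The lower bound holds already for two regimes and $\Lambda=1$.

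\subsection{Inference for the Curve and Its Optimizer}

Inequality \eqref{eq:band} gives a finite-sample simultaneous band $\psi_n\pm(x+\beta)$. Whenever the band covers, the set $\{\theta\in\Theta:\psi_n(\theta)\ge\max_\Theta\psi_n-2(x+\beta)\}$ contains every optimal policy. Wald inference is also available, without knowledge of $d$ or $\Lambda$.

\begin{theorem}\label{thm:clt}
In the random-coefficient trial, use \eqref{eq:series} with $K=\lceil\log^2n\rceil$. Let $n\to\infty$, with $T$ and $\P_0\in\M_{d,\Lambda}$ varying arbitrarily with $n$. Suppose $\Var(Y\mid\vartheta)\ge\sigma^2$ for a fixed $\sigma>0$.
\begin{enumerate}
\item[(a)] For $\theta\in\Theta$, $\sqrt n\{\psi_n(\theta)-\psi_0(\theta)\}/\sigma_n\leadsto N(0,1)$, where $\sigma_n^2$ is the sample variance of $W^\theta Y$.
\item[(b)] Suppose that, for a fixed $a_0>0$, $\Theta$ contains the ball of radius $a_0$ about a point $\theta_0^\star$, and $\psi_0(\theta_0^\star)-\psi_0(\theta)\ge a_0\|\theta-\theta_0^\star\|_2^2$ on $\Theta$. Then
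\[
\sqrt n\,\Sigma_n^{-1/2}\,\nabla^2\psi_n(\theta_n^\star)\,(\theta_n^\star-\theta_0^\star)\leadsto N(0,I_p),
\]
where $\Sigma_n$ is the sample covariance of $Y\nabla_\theta W^\theta$ at $\theta_n^\star$.
\end{enumerate}
\end{theorem}

\subsection{What a Standard MRT Can Achieve}

Write $\MSE_0$ and $\Reg_0$ for the minimax risks when the design is fixed to be the standard MRT of Section~\ref{sec:extrap}.

\begin{theorem}\label{thm:mrt}
Let $T\ge C$ and $n\ge2$.
\begin{enumerate}
\item[(a)] If $n\le e^{cT}$, then $\MSE_0(\M)\ge c$ and $\Reg_0(\M)\ge c$.
\item[(b)] If $n\le e^{\sqrt T}$, then both $\MSE_0(\M_{d,\Lambda})$ and $\Reg_0(\M_{d,\Lambda})$ lie between
\[
c\exp(-C\log n/\log T)\quad\text{and}\quad C\exp(-c\log n/\log T).
\]
The upper bounds hold for all $n$ and are attained with the weight \eqref{eq:extrap}.
\end{enumerate}
\end{theorem}

Part (a) is the usual curse of horizon and is included for comparison. By part (b), a sample polynomial in $T$ achieves any fixed accuracy, although $\psi_0(\theta)$ may depend mainly on treatment sequences that are never observed. However, uniform consistency as $T\to\infty$ holds if and only if $\log n/\log T\to\infty$. No form of tilting, truncation, or augmentation can change this, whereas a change of design removes the dependence on $T$.

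\section{Discussion}

We have shown that the exponential cost of evaluating stochastic JITAIs for distal outcomes comes from giving every participant the same randomization policy. Varying the policy between participants makes the cost polynomial in $T$ with no assumptions on the dynamics. Under person-specific latent regimes it makes the cost independent of $T$.

The results have limits. The constants $\delta$ and $\Gamma$ are conservative, the extrapolated estimator is mainly of theoretical interest, and we have not studied numerical performance. All rates are exponential in $p$, which Theorem~\ref{thm:minimax} shows to be unavoidable in the worst case. Our regret bounds differ by a factor $\sqrt{\log K}$. Assumption~\ref{as:latent} requires time-homogeneous kernels. A fixed number $k$ of phases with different kernels is covered by replacing $\Gamma$ with $\Gamma^k$, but arbitrary time variation is covered only by the $T^{p/2}$ rate. Observational studies with unknown treatment probabilities remain open.

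\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Agaev, R. and Chebotarev, P. (2005). On the spectra of nonsymmetric Laplacian matrices. \emph{Linear Algebra Appl.} 399.

Barvinok, A. (2016). \emph{Combinatorics and Complexity of Partition Functions}. Springer.

Chebotarev, P. and Agaev, R. (2002). Forest matrices around the Laplacian matrix. \emph{Linear Algebra Appl.} 356.

Dann, C., Mansour, Y., Mohri, M., Sekhari, A. and Sridharan, K. (2021). Agnostic reinforcement learning with low-rank MDPs and rich observations. arXiv:2106.11519.

Dmitriev, N. and Dynkin, E. (1946). On characteristic roots of stochastic matrices. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 10.

El-Fallah, O. and Ransford, T. (2002). Extremal growth of powers of operators satisfying resolvent conditions of Kreiss--Ritt type. \emph{J. Funct. Anal.} 196.

Farias, V., Li, A., Peng, T. and Zheng, A. (2022). Markovian interference in experiments. \emph{NeurIPS}.

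Hu, Y. and Wager, S. (2023). Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. \emph{Ann. Statist.} 51.

Hudgens, M. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.} 103.

Johari, R., Peng, T. and Xing, W. (2025). Estimation of treatment effects under nonstationarity via the truncated policy gradient estimator. arXiv:2506.05308.

Kakade, S. and Ng, A. (2005). Online bounds for Bayesian algorithms. \emph{Adv. Neural Inf. Process. Syst.} 17.

Kallus, N. and Uehara, M. (2020). Double reinforcement learning for efficient off-policy evaluation in Markov decision processes. \emph{J. Mach. Learn. Res.} 21.

Klasnja, P. et al.\ (2015). Microrandomized trials: an experimental design for developing just-in-time adaptive interventions. \emph{Health Psychol.} 34.

Li, Y., Wang, R. and Yang, L. F. (2021). Settling the horizon-dependence of sample complexity in reinforcement learning. arXiv:2111.00633.

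Luckett, D. et al.\ (2020). Estimating dynamic treatment regimes in mobile health using V-learning. \emph{J. Amer. Statist. Assoc.} 115.

Nahum-Shani, I. et al.\ (2018). Just-in-time adaptive interventions (JITAIs) in mobile health. \emph{Ann. Behav. Med.} 52.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43.

O'Cinneide, C. (1993). Entrywise perturbation theory and error analysis for Markov chains. \emph{Numer. Math.} 65.

Sehnke, F. et al.\ (2010). Parameter-exploring policy gradients. \emph{Neural Networks} 23.

Veach, E. and Guibas, L. (1995). Optimally combining sampling techniques for Monte Carlo rendering. \emph{SIGGRAPH}.

Wolf, J. M., Mitra, N. and Ertefaie, A. (2026). Nonparametric estimation of optimal stochastic just-in-time adaptive interventions for distal outcomes. arXiv:2606.25107.

Zhang, Y. and Jiang, N. (2025). Statistical tractability of off-policy evaluation of history-dependent policies in POMDPs. \emph{ICLR}.
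\par}

\appendix
\section*{Appendix}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{lemma}{0}

Section~\ref{s:aux} collects auxiliary results. Section~\ref{s:smooth} proves Theorem~\ref{thm:power} and Corollary~\ref{cor:analytic}. Section~\ref{s:est} proves Lemma~\ref{lem:upper} and Theorem~\ref{thm:minimax}. Sections~\ref{s:clt} and~\ref{s:mrt} prove Theorems~\ref{thm:clt} and~\ref{thm:mrt}.

\section{Auxiliary Results}\label{s:aux}

The \emph{Laplacian} with complex weights $a_{ij}$, $i\ne j$, is the $d\times d$ matrix $L$ with $L_{ij}=-a_{ij}$ and zero row sums. A \emph{forest} $F$ is an acyclic set of directed edges with at most one edge leaving each vertex. Its $r(F)$ vertices without an outgoing edge are its roots, and $a(F)$ is the product of its edge weights. We use two classical facts.

\emph{Matrix-forest theorem} (see Chebotarev and Agaev, 2002). As polynomial identities,
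\[
\det(\tau I+L)=\sum_F\tau^{r(F)}a(F),\qquad
\tau\operatorname{adj}(\tau I+L)_{ij}=\sum_{F:\ j\text{ is the root of }i\text{'s tree}}\tau^{r(F)}a(F).
\]

\emph{Dmitriev--Dynkin theorem} (Dmitriev and Dynkin, 1946; see Agaev and Chebotarev, 2005). If all $a_{ij}\ge0$, then every nonzero eigenvalue $\lambda$ of $L$ satisfies $|\arg\lambda|\le\pi/2-\pi/d$.

\begin{lemma}\label{lem:sector}
Suppose every nonzero weight satisfies $|\arg a_{ij}|\le\pi/(4d^2)$. Then, for $\re\tau>0$, the matrix $\tau I+L$ is invertible and $\|(\tau I+L)^{-1}\|\le2(2d)^d/|\tau|$.
\end{lemma}

\begin{proof}
Put $\epsilon=\pi/(4d^2)$ and write $a_{ij}=|a_{ij}|e^{\ii\epsilon\sigma_{ij}}$ with $\sigma_{ij}\in[-1,1]$. Let $L(\zeta)$ have weights $|a_{ij}|e^{\zeta\sigma_{ij}}$, so that $L(\ii\epsilon)=L$.

On the strip $|\im\zeta|\le\pi/(2d)$, every nonzero forest weight has positive real part, because a forest has at most $d-1$ edges. Hence each coefficient of $\det\{\tau I+L(\zeta)\}$, as a polynomial in $\tau$, either vanishes identically or has positive real part. It follows that $L(\zeta)$ has no negative eigenvalue and that the multiplicity of its zero eigenvalue is constant. For each sign and each integer $m\ge1$, the sum over nonzero eigenvalues, with multiplicity,
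\[
f_m(\zeta)=\sum_\lambda\exp(\mp\ii m\log\lambda)
\]
is therefore holomorphic on the strip. Here $\log$ is the principal branch, and each term has modulus $e^{\pm m\arg\lambda}$.

We have $|f_m|\le de^{m\pi}$ on the strip. On the real line, $|f_m|\le de^{m(\pi/2-\pi/d)}$ by the Dmitriev--Dynkin theorem. Since $\epsilon$ is the fraction $1/(2d)$ of the height $\pi/(2d)$, the three-lines theorem gives
\[
|f_m(\ii\epsilon)|\le d\exp\{m(\pi/2-\pi/d)+m\pi/(2d)\}.
\]
For finitely many complex numbers $z_l$, $\limsup_m|\sum_lz_l^m|^{1/m}=\max_l|z_l|$. Thus every nonzero eigenvalue of $L$ has $|\arg\lambda|\le\pi/2-\pi/(2d)$.

The angle between $\tau$ and such a $\lambda$ is at most $\pi-\pi/(2d)$. So $|\tau+\lambda|\ge\sin\{\pi/(4d)\}(|\tau|+|\lambda|)\ge(|\tau|+|\lambda|)/(2d)$, and the last bound also holds for $\lambda=0$. Let $D=\sum_F|\tau|^{r(F)}|a(F)|$. Nonzero forest weights of $L$ have argument at most $\pi/4$ in absolute value. Hence
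\[
|\det(\tau I+L)|\ge(2d)^{-d}\,\bigl|\det(|\tau|I+L)\bigr|\ge(2d)^{-d}D/2 .
\]
Finally, $\sum_j|\tau\operatorname{adj}(\tau I+L)_{ij}|\le D$ for each $i$, by the matrix-forest theorem.
\end{proof}

For $0<r\le1$, let $\mathcal D_r$ be the set of $z\in\mathbb C^p$ whose coordinates are all within distance $r$ of $[-1,1]$.

\begin{lemma}\label{lem:max}
Suppose $W^z$ is holomorphic on $\mathcal D_r$ and real for real $z$, with $|W^z|\le V$ and $\E|W^z|^2\le V$. Let $\Delta(z)=\P_n(W^zY)-\E(W^zY)$, for i.i.d.\ observations. Then, for $0<x\le1$,
\[
\Pr\Bigl(\sup_{[-1,1]^p}|\Delta|>x\Bigr)\le2(3/r)^pe^{-nx^2/(4V)}.
\]
\end{lemma}

\begin{proof}
Let $s=x/(2V)$. Each summand of $n\re\Delta(z)$ is centered, is bounded by $2V$, and has variance at most $V$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we get $\E|e^{\pm ns\Delta(z)}|\le e^{ns^2V}$. The mean value property on polydiscs of radius $r$ gives
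\[
\sup_{[-1,1]^p}e^{\pm ns\Delta}\le(\pi r^2)^{-p}\int_{\mathcal D_r}|e^{\pm ns\Delta(z)}| .
\]
The volume of $\mathcal D_r$ is $(4r+\pi r^2)^p\le(3/r)^p(\pi r^2)^p$. Take expectations and apply Markov's inequality for each sign.
\end{proof}

\section{Proofs Regarding Smoothness}\label{s:smooth}

For a kernel $M$, let $G_M(u,j)=M(u,\{j\}\times\mathcal X)$, viewed as an operator from $\mathbb C^d$ to bounded functions. In the other direction, let $(Nh)_j=\int h(j,x)\nu_j(dx)$. Condition \eqref{eq:regular} says that $\Lambda^{-1}G_PN\le P\le\Lambda G_PN$. It is preserved by mixing regular kernels with state-dependent weights, and by left multiplication with a Markov kernel. In particular, all positive powers of a regular kernel are regular. Set
\[
\kappa=d\log(64d\Lambda^4),\qquad \eta=(64d^2\Lambda\kappa)^{-1},\qquad \Gamma_1=68\Lambda(2d)^d .
\]

\begin{lemma}\label{lem:near}
Let $P$ be $(d,\Lambda)$-regular, $M1=1$, and $|M-P|\le\eta P$. If $|z|<1$ and $|z-1|\le\eta$, then $I-zM$ is invertible and $\|(I-zM)^{-1}\|\le\Gamma_1/|1-z|$.
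\end{lemma}

\begin{proof}
\emph{Reduction to a matrix.} We split off a regeneration component, as in Nummelin (1978). Let $\gamma=1/(2\Lambda)$, so that $\eta\le\gamma/8$, and define
\[
R=\frac{P-\gamma G_PN}{1-\gamma},\qquad \tilde R=\frac{M-\gamma G_MN}{1-\gamma}.
\]
Then $R$ is a $(d,1/\gamma)$-regular Markov kernel with $G_R=G_P$, and $\tilde R1=1$. Also $|G_M-G_P|\le\eta G_P$. Since $\gamma G_PN\le P/2$, we have $|\tilde R-R|\le3\eta R$. Therefore $\cR=\{I-(1-\gamma)z\tilde R\}^{-1}$ exists, with $\|\cR\|\le2/\gamma$.

Put $p_k=\gamma(1-\gamma)^{k-1}$, and consider the $d\times d$ matrix
\[
\cB=\gamma zN\cR G_M=\sum_{k\ge1}p_kz^kN\tilde R^{k-1}G_M .
\]
We have $I-zM=\cR^{-1}-\gamma zG_MN$. By the Woodbury identity, if $I-\cB$ is invertible then so is $I-zM$, and
\begin{equation}\label{eq:wood}
(I-zM)^{-1}=\cR+\gamma z\,\cR G_M(I-\cB)^{-1}N\cR .
\end{equation}
Every row of $\cB$ sums to $\sum_kp_kz^k$, which has modulus less than one. Hence $I-\cB=\tau I+L$, where $L$ is the Laplacian with weights $\cB_{ij}$ and
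\[
\tau=1-\sum_kp_kz^k=\frac{1-z}{1-(1-\gamma)z},\qquad \re\tau>0,\qquad|\tau|\ge|1-z|/2 .
\]
To apply Lemma~\ref{lem:sector}, we must show that the weights $\cB_{ij}$ have small arguments.

\emph{Rare regime changes do not need long excursions.} Run a chain with kernel $R$ from $Z_0=i$ and $X_0\sim\nu_i$. For $j\ne i$, let
\[
b_k=\Pr(Z_k=j)=(NR^{k-1}G_P)_{ij},\qquad b=\sum_kp_kb_k .
\]
Given $Z_0,\ldots,Z_t$, the law of $X_t$ has a density in $[\gamma,1/\gamma]$ with respect to $\nu_{Z_t}$. With $\Pi=NG_P$, this gives
\begin{equation}\label{eq:compare}
\gamma\,\Pi(Z_t,j')\le\Pr(Z_{t+1}=j'\mid Z_0,\ldots,Z_t)\le\gamma^{-1}\Pi(Z_t,j')\quad\text{for all }j'.
\end{equation}
Let $h$ be the sum of $\prod_{m=1}^l\Pi(i_{m-1},i_m)$ over self-avoiding paths $i=i_0,\ldots,i_l=j$. These have $l<d$. Since $p_l\ge\gamma^l$, the lower bound in \eqref{eq:compare} gives $b\ge\gamma^{2d}h$.

Conversely, suppose $Z_k=j$. Erasing loops yields a self-avoiding path from $i$ to $j$ whose edges are traversed at times $t_1<\cdots<t_l\le k$. A union bound over paths and times, with successive conditioning in \eqref{eq:compare}, gives $b_k\le(k/\gamma)^dh$.

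If $h=0$, all $b_k$ vanish. Otherwise, use $p_k\le\gamma e^{1/2}e^{-\gamma k}$, $k^de^{-\gamma k/4}\le\{4d/(e\gamma)\}^d$, and $\sum_{k\ge1}e^{-\gamma k/4}\le4/\gamma$ to get
\[
\sum_kp_kb_ke^{\gamma k/2}\le4e^{1/2}(4d/e)^d\gamma^{-2d}h\le(4d)^d\gamma^{-4d}\,b=e^\kappa b .
\]
Jensen's inequality, with exponent $8\eta/\gamma\le1$, then yields
\[
\sum_kp_kb_ke^{4\eta k}\le e^{8\eta\kappa/\gamma}\,b=e^{1/(4d^2)}\,b .
\]

\emph{Conclusion.} Relative errors multiply along products of kernels, so
\[
|z^k(N\tilde R^{k-1}G_M)_{ij}-b_k|\le\{(1+\eta)^{k+1}(1+3\eta)^{k-1}-1\}b_k\le(e^{4\eta k}-1)b_k .
\]
Summing against $p_k$ gives $|\cB_{ij}-b|\le b/(2d^2)$. Thus either $\cB_{ij}=0$ or $|\arg\cB_{ij}|\le\pi/(4d^2)$. Lemma~\ref{lem:sector} now gives $\|(I-\cB)^{-1}\|\le4(2d)^d/|1-z|$. Substituting into \eqref{eq:wood}, with $\|G_M\|\le2$ and $\|N\|=1$, bounds the norm by $4\Lambda+64\Lambda(2d)^d/|1-z|\le\Gamma_1/|1-z|$.
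\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $m=\lceil4\pi/\eta\rceil$ and $\delta_0=\eta/(2m)$. For $C_0$ large, $\delta\le\delta_0$. For $1\le k\le m$, the kernel $P^k$ is regular, $M^k1=1$, and $|M^k-P^k|\le(e^{k\delta_0}-1)P^k\le\eta P^k$. In particular, $\|M^k\|\le2$.

If $|z|<1-\delta_0$, then $\|zM\|<1$ and $I-zM$ is invertible. Suppose $1-\delta_0\le|z|<1$. By Dirichlet's approximation theorem, some $1\le k\le m$ has $|\arg z^k|\le2\pi/m\le\eta/2$. Also $1-|z|^k\le\eta/2$, so $|z^k-1|\le\eta$. Apply Lemma~\ref{lem:near} to $(P^k,M^k,z^k)$, and use
\[
(I-zM)^{-1}=(I+zM+\cdots+z^{k-1}M^{k-1})(I-z^kM^k)^{-1}.
\]
This shows that $I-zM$ is invertible, with
\begin{equation}\label{eq:res}
\|(I-zM)^{-1}\|^2\le4m^2\Gamma_1^2\sum_{k=1}^m|1-z^k|^{-2}.
\end{equation}

We finish by squaring the resolvent, a device used by El-Fallah and Ransford (2002). The function $(I-zM)^{-2}=\sum_t(t+1)z^tM^t$ is holomorphic in the unit disc. If $t+1\ge1/\delta_0$, apply Cauchy's formula on the circle $|z|=r=1-1/(t+1)$. The mean of $|1-z^k|^{-2}$ over this circle is $(1-r^{2k})^{-1}\le t+1$. By \eqref{eq:res},
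\[
(t+1)r^t\|M^t\|\le4m^3\Gamma_1^2(t+1).
\]
Since $r^t\ge1/e$, we obtain $\|M^t\|\le4em^3\Gamma_1^2$, which is at most $\Gamma$ for $C_0$ large. If $t+1<1/\delta_0$, then $\|M^t\|\le(1+\delta_0)^t\le e$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
Fix a type. For $z=x+\ii y\in\mathbb C^p$ with $\|y\|_\infty\le\delta/(2B)$, let
\[
M_z(u,\cdot)=\sum_{a\in\{0,1\}}q^z\{a\mid s(u)\}P_a(u,\cdot).
\]
Then $M_z1=1$, and $M_x$ is a regular Markov kernel. With $v=b(s)^\top y$, we have
\[
q^x(a\mid s)/q^z(a\mid s)=1+\{1-q^x(a\mid s)\}(e^{\pm\ii v}-1),
\]
where the sign depends on $a$. Since $|v|\le\delta/2\le1/2$, it follows that $|q^z/q^x-1|\le2|v|\le\delta$. Hence $|M_z-M_x|\le\delta M_x$. By Theorem~\ref{thm:power}, the holomorphic function $\sum_t\mu M_z^{t-1}m_t$ is bounded by $\Gamma$. Its average over types is holomorphic, is bounded by $\Gamma$, and equals $\psi_0(z)$ for real $z$.
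\end{proof}

\section{Proofs Regarding Estimation and Optimization}\label{s:est}

\subsection{Upper Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
It suffices to bound the bias by $\beta$ and to verify the conditions of Lemma~\ref{lem:max} with $r=1/(2K)$ and $V=(8K)^p$. Let $z=x+\ii y\in\mathcal D_r$.

(a) Under the design, the law of the observed trajectory is the $w$-mixture of its laws under the policies $q^v$. The factors contributed by $\P_0$ are common to these laws. So $W^\theta$ is the likelihood ratio of the law under $q^\theta$ to the observed law. Hence $\psi_n$ is unbiased and $\E W^x=1$.

The cube $x+[-r,r]^p$ lies in $[-2,2]^p$, where $w$ has density at least $(2\pi)^{-p}$. For $\|h\|_\infty\le r$, Taylor's theorem gives
\[
\log Q_{x+h}\ge\log Q_x+h^\top\nabla\log Q_x-TB^2r^2/8,\qquad TB^2r^2=1/4 .
\]
Averaging over the cube and using Jensen's inequality removes the linear term. Thus $\bar Q\ge(r/\pi)^pe^{-1/32}Q_x$.

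For real $u$ and $|v|\le1$, $|1+e^{u+\ii v}|\ge(1+e^u)\cos(v/2)\ge(1+e^u)e^{-v^2/4}$. So $|Q_z|\le e^{1/16}Q_x$. Consequently $|W^z|\le e^{3/32}(2\pi K)^p$ and $\E|W^z|^2\le e^{5/32}(2\pi K)^p$. Both bounds are at most $V$.

(b) Write $z_j/2=\cos\phi$. Since $|\re(z_j/2)|\le3/4$, we have $|\sin\re\phi|\ge1/2$. Therefore $|\im\phi|\le\sinh|\im\phi|\le|y_j|\le r$, and $|\chi_k(z_j/2)|\le e^{1/2}$ for $k<K$. By orthogonality of the $\chi_k(\vartheta_j/2)$, both $|W^z|$ and $\E|W^z|^2$ are at most $(2eK)^p\le V$.

For the bias, put $a=\delta/(8B)$. By Corollary~\ref{cor:analytic}, the periodic function $\psi_0(2\cos\phi_1,\ldots,2\cos\phi_p)$ is holomorphic and bounded by $\Gamma$ for $\|\im\phi\|_\infty\le a$. Its Fourier coefficient at $k\in\mathbb Z^p$ is thus at most $\Gamma e^{-a\|k\|_1}$ in modulus. The mean $\E\psi_n(\theta)=\E\{W^\theta\psi_0(\vartheta)\}$ is its partial Fourier sum over $\|k\|_\infty<K$, evaluated at $\phi_j=\arccos(\theta_j/2)$. The remaining terms sum to at most $p\Gamma(4/a)^pe^{-aK}=\beta$.
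\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}, upper bounds]
For $\M$, use Lemma~\ref{lem:upper}(a), or a constant estimator if $T^{p/2}>n$. For $\M_{d,\Lambda}$, use whichever of (a) and (b) has the smaller $K$, taking $K\le C\log n$ with $\beta\le1/n$ in (b). The regret of $\theta_n^\star$ is at most $\min(1,2\sup_\Theta|\psi_n-\psi_0|)$. Integrating \eqref{eq:band} bounds its mean by $2\beta+C\{K^p\log(6K)/n\}^{1/2}$.
\end{proof}

\subsection{Lower Bounds}

Let the $S_t$ be i.i.d.\ on $\{s_1,\ldots,s_p\}$ and unaffected by treatment, and set
\[
x_j=T^{-1}\sum_{t=1}^TI(S_t=s_j,\,A_t=1),\qquad x=(x_1,\ldots,x_p).
\]
For a function $\Phi$ with $|\Phi|\le1/4$ on $[0,1]^p$, let $\P^\Phi$ be the response law in which $Y$ is Bernoulli with mean $1/2+\Phi(x)$. The null law $\P^0$ corresponds to $\Phi=0$.

\begin{lemma}\label{lem:real}
\begin{enumerate}
\item[(a)] If $\Phi(x)=\sum_{k\in\mathbb N^p}\beta_ke^{-k^\top x}$ with $\sum_k|\beta_k|\le1/2$, then $\P^\Phi\in\M_{2,1}\subset\M_{d,\Lambda}$.
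\item[(b)] Under any design, the Kullback--Leibler divergence of the law of the trial data under $\P^0$ from that under $\P^\Phi$ is at most $4\sum_{i=1}^n\E^0\Phi(x^{(i)})^2$. Here $x^{(i)}$ is the value of $x$ for participant $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $X_t=S_t$. Give a participant type $k$ with probability $2|\beta_k|$. The remaining probability goes to a type with outcome mean $1/2$. Type $k$ starts in regime $1$. Whenever $S_t=s_j$ and $A_t=1$, it moves to the absorbing regime $2$ with probability $1-e^{-k_j/T}$. It thus ends in regime $1$ with conditional probability $e^{-k^\top x}$. Let the binary outcome have mean $\{1+\operatorname{sign}(\beta_k)\}/2$ in that case and $1/2$ otherwise. Averaging over types gives $\P^\Phi$.

(b) The two experiments differ only in the conditional laws of the outcomes. Apply the chain rule. The divergence of Bernoulli$(1/2)$ from Bernoulli$(1/2+u)$ is $-\frac12\log(1-4u^2)\le4u^2$ for $|u|\le1/4$.
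\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}, lower bounds]
Let the covariates be uniform on $\{s_1,\ldots,s_p\}$. Under $q^\theta$, the mean of $x_j$ is $q^\theta(1\mid s_j)/p$. Put $y_j(\theta)=\exp\{-q^\theta(1\mid s_j)/p\}$. By Assumption~\ref{as:policy}, $y(\Theta)$ contains a cube of side $\ell>0$. For an odd integer $K\le\sqrt{T/2}$, choose $\theta_1,\ldots,\theta_J\in\Theta$ whose images form a grid of spacing $1/K$ in this cube, with $(\ell K)^p\le J\le(2K)^p$. Define
\[
\Phi_m(x)=\prod_{j=1}^pf_K\{e^{-x_j}-y_j(\theta_m)\},\qquad f_K(u)=\Bigl\{\frac{\chi_K(u)}{Ku}\Bigr\}^2=\Bigl\{\frac{\sin(K\arcsin u)}{Ku}\Bigr\}^2 .
\]
The function $f_K$ is a polynomial of degree less than $2K$. On $[-1,1]$ it satisfies $0\le f_K\le\min\{1,(Ku)^{-2}\}$, and $f_K\ge4/\pi^2$ for $|u|\le1/K$. We record three consequences.
\begin{enumerate}
\item[(i)] $0\le\Phi_m\le1$, and $\sum_m\Phi_m\le(2+2\sum_{k\ge1}k^{-2})^p\le6^p$.
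\item[(ii)] Under $q^{\theta_m}$, $\sum_j\Var(x_j)\le1/T$. By Chebyshev's inequality, with probability at least $1/2$ all $|e^{-x_j}-y_j(\theta_m)|\le1/K$. Hence $\E\Phi_m\ge c_1$, where $c_1=(4/\pi^2)^p/2$.
\item[(iii)] The absolute coefficients of $\chi_K$ sum to at most $(1+\sqrt2)^K$. Shifting the argument of $f_K$ by at most one multiplies its absolute coefficient sum by at most $2^{2K}$. So the absolute coefficients of $\Phi_m$, as a polynomial in the $e^{-x_j}$, sum to at most $25^{pK}$.
\end{enumerate}

Let $\epsilon=\min(1/4,c_2\sqrt{J/n})$ with $c_2^2=c_1^2/(32\cdot6^p)$, and fix any design. By (i) and Lemma~\ref{lem:real}(b), the divergence of $\P^0$ from $\P^{\epsilon\Phi_m}$, averaged over $m$, is at most $4\cdot6^pn\epsilon^2/J\le c_1^2/8$. By Pinsker's inequality, the average total variation distance between the corresponding laws of the data is at most $c_1/4$.

For some $m$ this distance is at most $1/4$, while by (ii) the two values of $\psi_0(\theta_m)$ differ by at least $c_1\epsilon$. Le Cam's two-point bound gives $\MSE\ge c\epsilon^2$.

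For the regret, let $v_m(\theta)\in[0,1]$ be the mean of $\Phi_m$ under $q^\theta$. By (i), $\sum_mv_m(\theta)\le6^p$. Changing measure to $\P^0$ shows that, for any selected policy $\theta_n$,
\[
\frac1J\sum_{m=1}^J\E^{\epsilon\Phi_m}v_m(\theta_n)\le\frac{6^p}J+\frac{c_1}4\le\frac{c_1}2
\]
once $K$ exceeds a constant. Since $v_m(\theta_m)\ge c_1$, the regret averaged over $m$ is at least $c_1\epsilon/2$.

It remains to choose $K$. For $\M$, take the largest odd integer $K\le\sqrt{T/2}$. Then $\epsilon^2\asymp\min(1,T^{p/2}/n)$. For $\M_{d,\Lambda}$, take the largest odd integer $K\le\min\{\sqrt{T/2},(\log n)/(8p)\}$. Then $\epsilon^2\asymp K_{n,T}^p/n$. Moreover $25^{pK}\le n^{0.41}$, so $\epsilon\,25^{pK}\le1/2$ for large $n$. By (iii) and Lemma~\ref{lem:real}(a), all the laws used belong to $\M_{d,\Lambda}$.
\end{proof}

\section{Proofs Regarding Inference}\label{s:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
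Write $\tilde O$ and $\tilde O_p$ for orders up to powers of $\log n$. The estimator is a combination of the $K^p$ functions $\prod_j\chi_{k_j}(\theta_j/2)$, and each estimated coefficient has variance at most $4^p/n$. On $[-1/2,1/2]$, derivatives of $\chi_k$ of order at most three are $O(1+k^3)$. Combine this with the Fourier coefficient bound in the proof of Lemma~\ref{lem:upper}(b). Uniformly on $[-1,1]^p$, and for derivatives of order at most two:
\begin{itemize}
\item the bias of $\psi_n$ is $O(1/n)$;
\item $\psi_n-\psi_0=\tilde O_p(n^{-1/2})$;
\item $W^\theta=\tilde O(1)$.
\end{itemize}
The third derivatives of $\psi_0$ are $O(1)$, by Corollary~\ref{cor:analytic}.

(a) Conditioning on $\vartheta$ gives $\Var(W^\theta Y)\ge\sigma^2\E(W^\theta)^2\ge\sigma^2$. The summands are $\tilde O(1)$, so Lyapunov's theorem applies and $\sigma_n^2/\Var(W^\theta Y)\to1$ in probability. The bias is negligible.

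(b) Uniform consistency and the growth condition give $\theta_n^\star-\theta_0^\star=o_p(1)$. They also give $\nabla\psi_0(\theta_0^\star)=0$ and $\nabla^2\psi_0(\theta_0^\star)\preceq-2a_0I$. With probability tending to one, therefore, $\nabla\psi_n(\theta_n^\star)=0$ and $\nabla^2\psi_n\preceq-a_0I$ on the segment between the two points. Hence $\theta_n^\star-\theta_0^\star=\tilde O_p(n^{-1/2})$, and Taylor's theorem gives
\[
\nabla^2\psi_n(\theta_n^\star)(\theta_n^\star-\theta_0^\star)=-\P_n\bigl(Y\nabla_\theta W^{\theta_0^\star}\bigr)+\tilde O_p(n^{-1}).
\]
The summands on the right are $\tilde O(1)$, with mean $O(1/n)$. Let $\Sigma$ be their covariance. In the orthogonal expansion of $v^\top\nabla_\theta W^\theta$, the coefficient of $\chi_1(\vartheta_j/2)$ is $v_j$, and $\E\chi_1(\vartheta_j/2)^2=1/2$. Conditioning on $\vartheta$ thus gives $\Sigma\succeq\sigma^2I/2$. Also $\Sigma_n-\Sigma=\tilde O_p(n^{-1/2})$. The claim follows from Lyapunov's and Slutsky's theorems.
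\end{proof}

\section{Proofs Regarding the Standard MRT}\label{s:mrt}

\begin{proof}[Proof of Theorem~\ref{thm:mrt}, upper bounds]
Let $\underline q=\expit(-B)$, a lower bound for all treatment probabilities of policies in $\Theta$. For a fixed type, let $M_\lambda$ be the kernel obtained from the complex weights $\lambda q^\theta+(1-\lambda)q^{\theta_0}$. Then $F(\lambda)$ is the average over types of $\sum_t\mu M_\lambda^{t-1}m_t$. Indeed, both are polynomials in $\lambda$, and they agree on $[0,1]$.

If $\lambda\in\Omega$ and $\lambda_0$ is the nearest point of $[0,1]$, then $|M_\lambda-M_{\lambda_0}|\le\delta M_{\lambda_0}$. Theorem~\ref{thm:power} gives $|F|\le\Gamma$ on $\Omega$. The Taylor coefficients $\E(Yc_k)$ of $F\circ\varphi$ are therefore bounded by $\Gamma$. Since $\psi_0(\theta)=F\{\varphi(\rho)\}$, the bias is at most $\Gamma\rho^{K+1}/(1-\rho)$.

Next, $\E(\xi_t\mid H_t)=0$ and $\E(\xi_t^2\mid H_t)\le1/\underline q$. Iterated conditioning gives
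\[
\E\Bigl|\prod_t(1+\lambda\xi_t)\Bigr|^2\le(1+|\lambda|^2/\underline q)^T .
\]
By Schwarz's lemma, $|\varphi(z)|\le2|z|$. Parseval's identity on $|z|=T^{-1/2}$ then yields $\sum_kT^{-k}\E|c_k|^2\le e^{4/\underline q}$. By Cauchy--Schwarz, $\E(W^\theta)^2\le2e^{4/\underline q}T^K\le C\sqrt n$. So the variance of $\psi_n(\theta)$ is at most $Cn^{-1/2}$, which proves the bound on $\MSE_0$.

For the regret, maximize $\psi_n$ over an $n^{-1/(4p)}$-net of $\Theta$ with at most $Cn^{1/4}$ points. The expected maximal stochastic error on the net is at most $(Cn^{1/4}n^{-1/2})^{1/2}$. By Corollary~\ref{cor:analytic}, $\psi_0$ is $C$-Lipschitz. The expected regret is therefore at most $C(\rho^{K}+n^{-1/8}+n^{-1/(4p)})\le C\exp(-c\log n/\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrt}, lower bounds]
Let $S_t\equiv s_1$, so that $x_1$ is the fraction of treated decision points. Put $\pi_0=q^{\theta_0}(1\mid s_1)$, and choose $\theta_1\in\Theta$ with $\Delta=|q^{\theta_1}(1\mid s_1)-\pi_0|>0$. By Assumption~\ref{as:policy}, $\Delta$ can be taken bounded below independently of $\theta_0$. Write $\E_\theta$ for expectation under $q^\theta$. For $T\ge2/\Delta^2$, Chebyshev's inequality shows that $|x_1-\pi_0|\ge\Delta/2$ with probability at least $1/2$ under $q^{\theta_1}$.

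Suppose a function $\Phi$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:two}
\E_{\theta_0}\Phi^2\le2/n,\qquad \E_{\theta_1}\Phi-\E_{\theta_0}\Phi\ge D>0 .
\end{equation}
By Lemma~\ref{lem:real}(b) and Pinsker's inequality, the laws of the data under $\P^{\Phi/8}$ and $\P^{-\Phi/8}$ are each within total variation $1/4$ of the null. They are thus within $1/2$ of each other. Their values of $\psi_0(\theta_1)$ differ by at least $D/4$. The regrets of any policy under the two laws sum to at least $D/8$. Hence $\MSE_0\ge cD^2$ and $\Reg_0\ge cD$ in any model containing both laws.

For (a), take $\Phi=I(|x_1-\pi_0|\ge\Delta/2)$. Hoeffding's inequality gives $\E_{\theta_0}\Phi\le2e^{-T\Delta^2/2}$. So \eqref{eq:two} holds with $D=1/4$ when $n\le e^{T\Delta^2/2}$ and $T$ is large.

For (b), let $K$ be the smallest even integer with $K\ge2\log n/\log T$. Then $2\le K\le8\sqrt T$. Take
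\[
\Phi=\{(e^{-x_1}-e^{-\pi_0})/2\}^K .
\]
Its absolute coefficients sum to at most one, so both laws lie in $\M_{d,\Lambda}$ by Lemma~\ref{lem:real}(a). Integrating Hoeffding's inequality gives $\E_{\theta_0}|x_1-\pi_0|^{2K}\le2K!\,(2T)^{-K}$. Therefore
\[
\E_{\theta_0}\Phi^2\le2\{K/(8T)\}^K\le2T^{-K/2}\le2/n .
\]
On the other hand, $\E_{\theta_1}\Phi\ge\frac12\{\Delta/(4e)\}^K$. For large $T$, we also have $\E_{\theta_0}\Phi\le\sqrt2\,T^{-K/4}\le\frac14\{\Delta/(4e)\}^K$. Thus \eqref{eq:two} holds with $D=\frac14\{\Delta/(4e)\}^K$. Since $K\le2+2\log n/\log T$, this is at least $c\exp(-C\log n/\log T)$.
\end{proof}

\end{document}
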